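\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}

\title{The chromatic thresholds of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cL$ be a homogeneous linear equation. Its chromatic threshold $\delta_\chi(\cL)$ is the density above which the $\cL$-free subsets of $\F_p$ generate Cayley graphs of bounded chromatic number. Liu, Wu, Yang and Zhang introduced this parameter and characterized the equations for which it vanishes.

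In this paper we treat the positive values. We prove that the chromatic threshold of Schur's equation $x+y=z$ is exactly $1/6$, and we compute the threshold of every equation with coefficients $\pm1$. For instance, $x_1+\dots+x_r=y$ has threshold $1/(4r)$ for all $r\ge3$. These values come from an exact formula, valid for every equation, that expresses $\delta_\chi(\cL)$ as a weighted Tur\'an density. The matching constructions combine a Borsuk-type graph with a Rokhlin lemma for affine maps.
\end{abstract}

\section{Introduction}

How dense must a structure with a forbidden configuration be before its chromatic number is bounded? For graphs of large minimum degree this question goes back to Erd\H os and Simonovits~\cite{ES}. Thomassen~\cite{Th} showed that the critical density for triangle-free graphs is $1/3$. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}, building on work of {\L}uczak and Thomass\'e~\cite{LT}, found it for every forbidden graph.

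Liu, Wu, Yang and Zhang~\cite{LWYZ} recently introduced an arithmetic version. Fix an equation
\[
\cL:\quad c_1x_1+\dots+c_kx_k=0,\qquad k\ge3,\quad c_1,\dots,c_k\in\Z\setminus\{0\}.
\]
A set $A\subseteq\F_p$ is \textbf{$\cL$-free} if it contains no solution with pairwise distinct entries. The \textbf{Tur\'an density} $\pi(\cL)$ is the upper limit, as the prime $p$ tends to infinity, of the largest density of such a set. For a subset $A$ of a finite abelian group, let $\chi(A)$ be the chromatic number of its Cayley graph, in which distinct $u,v$ are adjacent when $u-v\in A\cup(-A)$. The \textbf{chromatic threshold} of $\cL$ is
\begin{align*}
\delta_\chi(\cL):=\inf\{d>0:\ &\exists\,C\text{ such that, for every prime $p$, every $\cL$-free}\\
&\text{$A\subseteq\F_p$ with $|A|\ge dp$ has $\chi(A)\le C$}\}.
\end{align*}
The main theorem of~\cite{LWYZ} says that $\delta_\chi(\cL)=0$ if and only if some three or more of the coefficients sum to zero. This leaves the problem of finding the positive thresholds. As far as we know, it was open even for Schur's equation $x+y=z$, the counterpart of the triangle. The closest exact result is due to Geelen and Nelson~\cite{GN}. They showed that $1/4$ is the density above which a sum-free subset of $\F_2^n$ must miss a subspace of bounded codimension.

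Our approach comes from the work of Wu and Xue~\cite{WX} on the edge density of $H$-free graphs with unbounded chromatic number. They record the clusters $X$ of which a highly chromatic set sees at most half, and the clusters $Y$ of which it sees more. This turns the coloring condition into a Tur\'an problem involving the weight $|X|/2+|Y|$, and Borsuk--Hajnal graphs attain the optimum. (The underlying partition is that of~\cite{ABGKM}.) We carry out this plan for equations, and obtain the following values.

\begin{theorem}\label{thm:explicit}
Schur's equation $x+y=z$ has chromatic threshold $1/6$. More generally, let $r\ge\ell\ge0$ and $r+\ell\ge3$, and let $\cL_{r,\ell}$ be the equation $x_1+\dots+x_r=y_1+\dots+y_\ell$. Then
\[
\delta_\chi(\cL_{r,\ell})=
\begin{cases}
1/r,&\text{if }\ell=0,\\
1/6,&\text{if }\ell=1\text{ and }r=2,\\
1/(4r),&\text{if }\ell=1\text{ and }r\ge3,\\
0,&\text{if }\ell\ge2.
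\end{cases}
\]
\end{theorem}

The first case is elementary and the last is contained in~\cite{LWYZ}, so the substance lies in the case $\ell=1$.

For a general equation we replace the weights $0$, $1/2$ and $1$ by subsets of a cyclic group. Call $R\subseteq\F_p$ \textbf{admissible} if $\sum_{i\in I}c_ix_i\ne0$ for all $I\subseteq\{1,\dots,k\}$ with $|I|\ge3$ and all $x_i\in R$, distinct or not. Let $q\ge1$ be coprime to $c_1\cdots c_k$. A \textbf{$q$-template} on $\F_p$ is a family $(T_x)_{x\in\F_p}$ of subsets of $\Z_q=\Z/q\Z$ such that
\begin{itemize}
\item[(T1)] the set $\{x:T_x\ne\varnothing\}$ is admissible;
\item[(T2)] if $i\ne j$ and $c_ix+c_jy=0$, then $c_is+c_jt\ne1$ for all $s\in T_x$ and $t\in T_y$.
\end{itemize}
Its \textbf{density} is $\sum_x|T_x|/(pq)$. Let $\tau_q(\cL)$ be the upper limit, as $p\to\infty$, of the largest density of a $q$-template on $\F_p$, and let $\tau(\cL)=\sup_q\tau_q(\cL)$.

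\begin{theorem}\label{thm:main}
Every equation $\cL$ satisfies $\delta_\chi(\cL)=\tau(\cL)$.
\end{theorem}

When the coefficients are odd, the supremum is attained at $q=2$, and the weight of Wu and Xue reappears.

\begin{theorem}\label{thm:odd}
Every equation $\cL$ satisfies
\[
\delta_\chi(\cL)\le\limsup_{p\to\infty}\ \max_{X,Y}\ \frac{|X|/2+|Y|}{p}.
\]
Here the maximum is over disjoint $X,Y\subseteq\F_p$ such that $X\cup Y$ is admissible and $c_ix+c_jy\ne0$ for all $i\ne j$, $x\in X\cup Y$ and $y\in Y$. Equality holds if all the coefficients are odd.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem~\ref{thm:main} contains the characterization in~\cite{LWYZ}. If three or more coefficients sum to zero, then only the empty set is admissible. Otherwise an interval of small positive density around $p/(2\sum_i|c_i|)$ is admissible, and we may put $T_x=\{0\}$ on it, with any permitted $q\ge2$.
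\item If $c_i+c_j=0$ for some $i,j$, then $Y=\varnothing$ in Theorem~\ref{thm:odd}, so $\delta_\chi(\cL)\le\pi(\cL)/2$. By the removal lemma, equality holds for $a(x-y)=bz$ whenever $a$ and $b$ are odd. We do not evaluate $\tau(\cL)$ in closed form for every $\cL$. Doing so would in particular determine all of these Tur\'an densities.
\item The sets that we construct contain no solution at all. Thus the thresholds do not change if solutions with repeated entries are also forbidden.
\end{itemize}
\end{remark}

The same tools extend the threshold $1/4$ of Geelen and Nelson to every prime field. A set $A$ is \textbf{sum-free} if $(A+A)\cap A=\varnothing$.

\begin{theorem}\label{thm:vector}
Let $q$ be a prime and $\theta_q=\lfloor\frac{q+1}{3}\rfloor\lfloor\frac q2\rfloor/q^2$, and let $\varepsilon>0$. As $n$ varies, $\chi(A)$ is bounded over the sum-free sets $A\subseteq\F_q^n$ of density at least $\theta_q+\varepsilon$, and unbounded over those of density at least $\theta_q-\varepsilon$.
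\end{theorem}

\section{Preliminaries}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$ and $c\cdot A=\{cx:x\in A\}$, and $jA$ denotes the $j$-fold sumset of $A$. The equation $\cL$ is fixed, and all constants may depend on it. Put
\[
\sigma=c_1+\dots+c_k\qquad\text{and}\qquad K=\Z[1/(c_1\cdots c_k)].
\]
The ring $K$ can be reduced modulo any integer coprime to $c_1\cdots c_k$, and its group of units is $K^\times$. We always take $p$ so large that each of the finitely many nonzero rationals in use has a well-defined nonzero residue modulo $p$. For $A\subseteq\F_p$, $I\subseteq[k]$ and $t\in\F_p$, let
\[
\rho_{A,I}(t)=p^{1-|I|}\Big|\Big\{(x_i)\in A^I:\sum_{i\in I}c_ix_i=t\Big\}\Big|.
\]

\subsection{Extremal sets}

The large chromatic number in our examples comes from the following form of the Borsuk--Ulam theorem. The join $\Z_q^{*(d+1)}$ consists of the formal convex combinations $t_0s_0\oplus\dots\oplus t_ds_d$ with labels $s_i\in\Z_q$, where $s_i$ is ignored if $t_i=0$. The group $\Z_q$ acts by adding the same element to every label.

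\begin{theorem}[B\'ar\'any, Shlosman and Sz\H ucs~\cite{BSS}, Dold~\cite{Do}; see Chapter 6 of \cite{Ma}]\label{thm:BU}
Let $q$ be a prime and $d\ge C(q-1)$. Every continuous map $\Z_q^{*(d+1)}\to\mathbb R^C$ is constant on some orbit.
\end{theorem}

\begin{construction}\label{con:ball}
Given a prime $q$, a nonzero $\beta\in\Z_q$ and integers $D>d$, let $H(D,d,\beta)$ be the set of vectors in $\Z_q^D$ with at most $d$ coordinates different from $\beta$.
\end{construction}

For $q=2$ these sets were used by K\v r\'\i\v z~\cite{Kr} and Ruzsa~\cite{Ru}. For general $q$, chromatic lower bounds for them were proved by an equivariant argument in~\cite{LWYZ}. We need a form in which $d$ does not depend on $D$. We prove it using the configuration space from Alon's necklace theorem~\cite{Al}.

\begin{lemma}\label{lem:ball}
If $D>d=Cq$, then $\chi(H(D,d,\beta))>C$.
\end{lemma}

\begin{proof}
Given $z=t_0s_0\oplus\dots\oplus t_ds_d$, cut $[0,1)$ into consecutive half-open intervals of lengths $t_0,\dots,t_d$, labeled $s_0,\dots,s_d$. Let $u(z)\in\Z_q^D$ list the labels at the sample points $(h-1/2)/D$, $h\in[D]$.

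Color $\Z_q^D$ with $C$ colors. For each color $i$ used on some $u(z)$, let $E_i$ be the closure of the set of those $z$ for which $u(z)$ has color $i$. Apply Theorem~\ref{thm:BU} to the map $z\mapsto(\operatorname{dist}(z,E_i))_i$. Since the sets $E_i$ cover the join, one of them contains a point $z$ together with its shift by $\beta$.

Choose $z'$ close to $z$, and $z''$ close to this shift, such that $u(z')$ and $u(z'')$ have the same color. At every sample point other than the $d$ cut points of $z$, the corresponding coordinate of $u(z'')-u(z')$ equals $\beta$. Hence $u(z')$ and $u(z'')$ are distinct and adjacent.
\end{proof}

Call $u\in\Z_q^D$ \textbf{$m$-decisive} if the number of occurrences of some symbol exceeds that of every other symbol by more than $2m$. We denote this symbol by $\kappa(u)$.

\begin{lemma}\label{lem:plurality}
Let $q$ be a prime, $m\ge1$ and $\eta>0$.
\begin{itemize}
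\item[\rm(1)] If $D$ is large and $s\in\Z_q$, then a uniformly random $u\in\Z_q^D$ is $m$-decisive with $\kappa(u)=s$ with probability at least $(1-\eta)/q$.
\item[\rm(2)] Let $u,v$ be $m$-decisive and let $a,a'\in\Z_q\setminus\{0\}$. If all but at most $m$ coordinates of $au+a'v$ equal $s$, then $a\kappa(u)+a'\kappa(v)=s$.
\end{itemize}
\end{lemma}

\begin{proof}
By the central limit theorem, the counts of two given symbols differ by at most $2m$ with probability $o(1)$ as $D\to\infty$. Part (1) follows by symmetry. For (2), apply the permutation $x\mapsto(s-ax)/a'$ to every coordinate of $u$. The result is $m$-decisive and differs from $v$ in at most $m$ places. Its most frequent symbol is therefore $\kappa(v)$.
\end{proof}

\subsection{The removal lemma}

Regularity enters only through the following consequence.

\begin{theorem}[Green~\cite{Gr}]\label{thm:removal}
For $n\ge3$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Let $A_1,\dots,A_n$ be subsets of a finite abelian group $G$, and suppose that $a_1+\dots+a_n=0$ has at most $\gamma|G|^{n-1}$ solutions with $a_i\in A_i$. Then all these solutions can be destroyed by deleting at most $\varepsilon|G|$ elements from each $A_i$.
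\end{theorem}

\begin{corollary}\label{cor:removal}
For $\eta>0$ and $M\ge1$ there is $\gamma_0=\gamma_0(\eta,M)>0$ such that the following holds for large $p$. Let $A,E\subseteq\F_p$ with $|E|\le M$, and suppose that $\rho_{A,I}(t)\le\gamma_0$ whenever $|I|\ge3$ and $t\in E$. Then some $A'\subseteq A$ with $|A\setminus A'|\le\eta p$ satisfies $E\cap\sum_{i\in I}c_i\cdot A'=\varnothing$ whenever $|I|\ge3$.
\end{corollary}

\begin{proof}
For each $I$ and $t$, apply Theorem~\ref{thm:removal} with $\varepsilon=\eta/(k2^kM)$ to the sets $c_i\cdot A$, $i\in I$, one of them translated by $-t$. Delete all the corresponding elements from $A$.
\end{proof}

\subsection{F\o lner sets}

We also use the amenability of solvable groups; see Chapter 4 of~\cite{CC}.

\begin{theorem}\label{thm:folner}
For every finite subset $S$ of a solvable group $\Gamma$ and every $\varepsilon>0$, there is a nonempty finite $\Phi\subseteq\Gamma$ such that $|\Phi\,\triangle\,\Phi s|\le\varepsilon|\Phi|$ for all $s\in S$.
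\end{theorem}

\section{Auxiliary Lemmas}

The first lemma handles sums of three or more terms. It is Bogolyubov's standard Fourier argument.

\begin{lemma}\label{lem:periods}
For $\gamma>0$ and a finite set $Q\subseteq\Q$, there is $N$ such that the following holds for large $p$. For every $A\subseteq\F_p$ there is a partition of $\F_p$ into at most $N$ classes such that
\[
|\rho_{A,I}(t+\lambda(u-v))-\rho_{A,I}(t)|\le\gamma
\]
whenever $|I|\ge3$, $t\in\F_p$, $\lambda\in Q$, and $u,v$ lie in the same class.
\end{lemma}

\begin{proof}
Write $e_p(x)=\exp(2\pi\mathrm ix/p)$ and $\widehat A(\xi)=p^{-1}\sum_{x\in A}e_p(-\xi x)$. Then
\[
\rho_{A,I}(t)=\sum_{\xi\in\F_p}e_p(\xi t)\prod_{i\in I}\widehat A(c_i\xi).
\]
Let $\Lambda$ be the set of $\xi$ with $|\widehat A(c_i\xi)|\ge\gamma/4$ for some $i\in[k]$. Parseval's identity gives $|\Lambda|\le16k/\gamma^2$. So we can partition $\F_p$ into boundedly many classes such that $|e_p(\xi\lambda(u-v))-1|\le\gamma/2$ for all $\xi\in\Lambda$, $\lambda\in Q$ and $u,v$ in one class.

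Apply Cauchy--Schwarz and Parseval to two of the factors. The sum of $\prod_{i\in I}|\widehat A(c_i\xi)|$ over all $\xi$ is then at most $1$. Since there is a third factor, the sum over $\xi\notin\Lambda$ is at most $\gamma/4$. The difference in the statement is thus at most $\gamma/2+2\cdot\gamma/4$.
\end{proof}

Sums of two terms have no such continuity. Instead, we lift almost all two-term relations from $\F_p$ to characteristic zero. The next lemma is a finite Rokhlin lemma in the spirit of Ornstein and Weiss~\cite{OW}, proved with the random ordering trick of Broder~\cite{Br}. Rokhlin towers were earlier applied to dilates by Fiz Pontiveros~\cite{FP} and by Avila and Candela~\cite{AC}.

\begin{lemma}\label{lem:lift}
Let $W=K^n$, let $F\subseteq W$ be finite and nonempty, and let $\eta>0$. There is a finite set $F^*$ with $F\subseteq F^*\subseteq W$ such that the following holds for large $p$. For every $K$-linear map $\varphi:W\to\F_p$ that is injective on $F^*$, there are a random set $\Omega\subseteq\F_p$ and random maps $a:\F_p\to K^\times$ and $w:\F_p\to F^*$ such that
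\begin{itemize}
\item[\rm(1)] $\E|\Omega|\ge(1-\eta)p$;
\item[\rm(2)] the distribution of $w(x)$ does not depend on $x$;
\item[\rm(3)] if $x,y\in\Omega$, $i\ne j$, $f\in F$ and $c_ix+c_jy=\varphi(f)$, then
\[
c_ia(x)+c_ja(y)=0\qquad\text{and}\qquad c_iw(x)+c_jw(y)=f.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the solvable group of maps $z\mapsto az+w$ on $W$, where $a\in K^\times$ and $w\in W$. Let $S$ consist of the maps $z\mapsto(f-c_iz)/c_j$ with $f\in F$ and $i\ne j$. Take $\Phi$ from Theorem~\ref{thm:folner} with $\varepsilon=\eta/(2|S|)$, and put $\Psi=\Phi\cup\Phi S$. Let $F^*$ consist of $F$ and the translation parts of the elements of $\Psi\cup\Phi^{-1}$.

The group $\Gamma$ acts on $\F_p$, with $z\mapsto az+w$ acting as $x\mapsto ax+\varphi(w)$. Distinct elements of $\Psi$ act as distinct affine maps, and two such maps agree in at most one point. Hence the set $\Omega_1$ of those $x$ for which $g\mapsto gx$ is injective on $\Psi$ has size at least $p-|\Psi|^2$.

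Order $\F_p$ uniformly at random. For $x\in\Omega_1$, let $g_x$ be the $g\in\Phi$ for which $gx$ comes first. For $x\notin\Omega_1$, choose $g_x\in\Phi$ uniformly. Define $a(x)$ and $w(x)$ by $g_x^{-1}(z)=a(x)z+w(x)$. Every $g_x$ is uniform on $\Phi$, so (2) holds.

Let $\Omega$ be the set of $x\in\Omega_1$ such that, for every $s\in S$, the $g\in\Phi\cup\Phi s$ for which $gx$ comes first lies in $\Phi\cap\Phi s$. Each $x\in\Omega_1$ belongs to $\Omega$ with probability at least $1-\eta/2$. This gives (1) for large $p$.

In the situation of (3) we have $y=sx$, where $s(z)=(f-c_iz)/c_j$. Now $g_ys$ is the $g\in\Phi s$ for which $gx$ comes first. As $x\in\Omega$, it equals $g_x$. Thus $g_y^{-1}=sg_x^{-1}$, and comparing the linear parts and the translation parts gives (3).
\end{proof}

Taking $W=K$, $F=\{1\}$ and $\varphi$ to be the reduction map gives the following special case.

\begin{corollary}\label{cor:lift}
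For $\eta>0$ and every sufficiently large prime $q$, there are a set $\Omega\subseteq\Z_q$ with $|\Omega|\ge(1-\eta)q$ and maps $a:\Omega\to K^\times$ and $w:\Omega\to K$ with the following property. If $s,t\in\Omega$, $i\ne j$ and $c_is+c_jt=1$ in $\Z_q$, then $c_ia(s)+c_ja(t)=0$ and $c_iw(s)+c_jw(t)=1$ in $K$.
\end{corollary}

\begin{lemma}\label{lem:prime}
As $q\to\infty$ through the primes, $\tau_q(\cL)\to\tau(\cL)$.
\end{lemma}

\begin{proof}
Take $q,\Omega,a,w$ from Corollary~\ref{cor:lift}, and let $(T_x)$ be a $q_0$-template for any $q_0$. For $z\in\Z_{q_0}$, put
\[
T'_x=\{s\in\Omega:(a(s)z+w(s))\bmod q_0\in T_x\}.
\]
By Corollary~\ref{cor:lift}, $(T'_x)$ is a $q$-template. If $z$ is uniformly random, then so is $a(s)z+w(s)$, and hence $\E|T'_x|=|\Omega||T_x|/q_0$. Therefore $\tau_q(\cL)\ge(1-\eta)\tau_{q_0}(\cL)$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:main}}

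We first extract a template from a dense $\cL$-free set of large chromatic number.

\begin{proof}[\textbf{Proof of the upper bound}]
Let $0<\delta<\delta_\chi(\cL)$ and let $\eta>0$ be small. Fix $q,\Omega,w$ as in Corollary~\ref{cor:lift}, and put $\mu(s)=1-\sigma w(s)$ for $s\in\Omega$. Let $Q$ consist of $c_1,\dots,c_k$ and all sums $\sum_{i\in I}c_i\mu(s_i)$ with $I\subseteq[k]$ and $s_i\in\Omega$. Put $\gamma_0=\gamma_0(\eta,|Q|)$ and $m=\lceil2k^3/\eta\rceil$. Take $N$ from Lemma~\ref{lem:periods} for $Q$ and $\gamma=\gamma_0/(2k)$.

There are $\cL$-free sets $A\subseteq\F_p$ with $|A|\ge\delta p$ for which $\chi(A)$, and hence $p$, is arbitrarily large. Apply Lemma~\ref{lem:periods} to such a set. Let $B$ be the set of elements of $A$ that are differences of two elements of one class. Each class induces a subgraph of maximum degree at most $2|B|$ in the Cayley graph. So $\chi(A)\le N(2|B|+1)$, and $|B|$ is as large as we wish.

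Choose $B'\subseteq B$ of size $km+1$ such that
\begin{equation}\label{eq:generic}
\sum_{l\in J}c_lb_l\ne0\qquad\text{for all nonempty $J\subseteq[k]$ and all distinct $b_l\in B'$.}
\end{equation}
This can be done greedily, since each new element has only boundedly many values to avoid.

\begin{claim}\label{cl:long}
If $b\in B'$, $\lambda\in Q$ and $|I|\ge3$, then $\rho_{A,I}(\lambda b)\le\gamma_0$.
\end{claim}

\begin{poc}
Choose distinct $b_l\in B'$ for $l\in[k]\setminus I$, and let $t=-\sum_{l\notin I}c_lb_l$. Since $A$ is $\cL$-free, every solution of $\sum_{i\in I}c_ix_i=t$ in $A$ has two equal entries or an entry equal to some $b_l$. There are at most $k^2$ such coincidences. As $|I|\ge3$, each occurs in at most $p^{|I|-2}$ solutions. Hence $\rho_{A,I}(t)\le k^2/p$.

We pass from $t$ to $\lambda b$ by adding the elements $c_lb_l$ and $\lambda b$. Each step changes $\rho_{A,I}$ by at most $\gamma$, so $\rho_{A,I}(\lambda b)\le k^2/p+k\gamma\le\gamma_0$.
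\end{poc}

The next claim lets us substitute a single element $b$ for $k-2$ of the variables, even though only solutions with distinct entries are forbidden.

\begin{claim}\label{cl:short}
There is $b\in B'$ such that at most $\eta p$ elements $y\in A$ satisfy
\begin{equation}\label{eq:pair}
c_ix+c_jy+(\sigma-c_i-c_j)b=0
\end{equation}
for some $x\in A$ and $i\ne j$.
\end{claim}

\begin{poc}
Partition $B'$ uniformly at random into $\{b\},B_1,\dots,B_k$, with every $|B_l|=m$. Fix $i\ne j$, and list the other indices as $l_1,\dots,l_{k-2}$. Put $Z_0=c_i\cdot A$ and $Z_h=Z_{h-1}+c_{l_h}\cdot B_{l_h}$.

Condition on all the sets $B_l$ with $l\ne l_h$. This determines $Z_{h-1}$, and leaves $m+1$ equally likely choices for $b$. A point of $\F_p$ lies in $(Z_{h-1}+c_{l_h}b)\setminus Z_h$ for at most one of these choices. Therefore
\[
\E\big|(Z_0+(\sigma-c_i-c_j)b)\setminus Z_{k-2}\big|
\le\sum_{h=1}^{k-2}\E\big|(Z_{h-1}+c_{l_h}b)\setminus Z_h\big|\le\frac{kp}{m}.
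\]

If $y$ satisfies \eqref{eq:pair}, then $-c_jy$ lies in the set counted on the left or in $Z_{k-2}$. In the second case $c_ix'+c_jy+\sum_{l\ne i,j}c_lb_l=0$ for some $x'\in A$ and $b_l\in B_l$. The $b_l$ are distinct, so either $x'=y$ or one of $x',y$ equals some $b_l$. For each choice of the $b_l$ this leaves at most $2k$ values of $y$, where we use \eqref{eq:generic} if $x'=y$.

Summing over $i$ and $j$, the expected number of elements $y$ in the claim is at most $k^3p/m+2k^3m^k\le\eta p$.
\end{poc}

Fix this $b$. Apply Corollary~\ref{cor:removal} with $E=\{\lambda b:\lambda\in Q\}$, as Claim~\ref{cl:long} allows, and also delete the elements $y$ of Claim~\ref{cl:short}. We obtain $A'\subseteq A$ with $|A'|\ge(\delta-2\eta)p$. It contains no solution of \eqref{eq:pair}, and $E\cap\sum_{i\in I}c_i\cdot A'=\varnothing$ whenever $|I|\ge3$. Define
\[
T_x=\{s\in\Omega:x+\mu(s)b\in A'\}.
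\]

Suppose that $|I|\ge3$, $\sum_{i\in I}c_ix_i=0$ and $s_i\in T_{x_i}$ for all $i\in I$. Then $\sum_{i\in I}c_i(x_i+\mu(s_i)b)\in E$, a contradiction. So (T1) holds.

Suppose that $i\ne j$, $c_ix+c_jy=0$ and $c_is+c_jt=1$, with $s\in T_x$ and $t\in T_y$. Then $c_iw(s)+c_jw(t)=1$, and so
\[
c_i(x+\mu(s)b)+c_j(y+\mu(t)b)=(c_i+c_j-\sigma)b.
\]
This is a solution of \eqref{eq:pair} in $A'$, again a contradiction. So (T2) holds.

The density of this template is $|\Omega||A'|/(pq)$. Since $q$ is fixed and $p$ is arbitrarily large, $\tau(\cL)\ge(1-\eta)(\delta-2\eta)$. Letting $\eta\to0$ and $\delta\to\delta_\chi(\cL)$ gives $\delta_\chi(\cL)\le\tau(\cL)$.
\end{proof}

Conversely, we turn a template into a solution-free set with a small highly chromatic part.

\begin{proof}[\textbf{Proof of the lower bound}]
Let $0<\delta<\tau(\cL)$. Nonempty admissible sets exist, so $\sigma\ne0$. By Lemma~\ref{lem:prime} there is a prime $q\nmid\sigma c_1\cdots c_k$ with $\tau_q(\cL)>\delta$. Let $\beta\in\Z_q$ satisfy $\sigma\beta=-1$.

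Fix a positive integer $C$ and a small $\eta>0$. Put $d=Cq$, and take $D>kd$ so large that Lemma~\ref{lem:plurality}(1) holds with $m=kd$. Let $G=\Z_q^D$, and let $W=K^G$ have basis $(e_u)_{u\in G}$. Let $\psi:W\to G$ be the $K$-linear map with $\psi(e_u)=u$. Define
\[
B_0=\{e_v-e_u:v-u\in H(D,d,\beta)\},\qquad
F=\Big\{-\sum_{l\in J}c_lb_l:J\subseteq[k],\ b_l\in B_0\Big\}.
\]
Note that $0\in F$. Take $F^*$ from Lemma~\ref{lem:lift}, and let
\[
F'=\Big\{f-\sum_{i\in I}c_iw_i:f\in F,\ I\subseteq[k],\ w_i\in F^*\Big\}.
\]
Let $Q$ be the set of coordinates of the vectors in $F'$, and put $\gamma_0=\gamma_0(\eta,|F'|)$. Take $N$ from Lemma~\ref{lem:periods} for $Q$ and $\gamma=\gamma_0/|G|$. None of these choices depends on $p$.

Now take a large prime $p$ and a $q$-template $(T_x)$ on $\F_p$ of density at least $\delta$. Let $R=\{x:T_x\ne\varnothing\}$.

\medskip\noindent\textbf{The highly chromatic part.}\quad
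Apply Lemma~\ref{lem:periods} to $R$. Let $P$ be a class with $|P|\ge p/N$, and fix $x_0\in P$. Define a $K$-linear map $\varphi:W\to\F_p$ by choosing the values $\varphi(e_u)$ independently and uniformly from $P-x_0$. Two given elements of $F^*$ have the same image with probability at most $N/p$. So we can fix such a $\varphi$ that is injective on $F^*$.

Let $B=\varphi(B_0)$. Since $-c_1\cdot B_0\subseteq F\setminus\{0\}$, we have $0\notin B$. Thus $u\mapsto\varphi(e_u)$ is a homomorphism from the Cayley graph of $H(D,d,\beta)$ to that of $B$. Lemma~\ref{lem:ball} gives $\chi(B)>C$.

\medskip\noindent\textbf{The dense part.}\quad
By (T1), $\rho_{R,I}(0)=0$ whenever $|I|\ge3$. For $f=\sum_uf_ue_u\in F'$, each of the $|G|$ shifts $f_u\varphi(e_u)$ changes $\rho_{R,I}$ by at most $\gamma$. Hence $\rho_{R,I}(\varphi(f))\le\gamma_0$. Apply Corollary~\ref{cor:removal}, and delete at most $k|F'|$ further elements. We get $R'\subseteq R$ with $|R\setminus R'|\le2\eta p$ and
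\begin{equation}\label{eq:robust}
\varphi(F')\cap\sum_{i\in I}c_i\cdot R'=\varnothing\qquad\text{whenever $|I|=1$ or $|I|\ge3$.}
\end{equation}
Replace $T_x$ by $\varnothing$ for all $x\notin R'$. The template still has density at least $\delta-2\eta$.

Take the random $\Omega,a,w$ of Lemma~\ref{lem:lift}, and independently a uniformly random $z\in G$. For $x\in\F_p$, put
\[
\bar x=x-\varphi(w(x))\in\F_p,\qquad \zeta(x)=a(x)z+\psi(w(x))\in G,
\]
and let
\[
A_0=\{x\in\Omega:\zeta(x)\text{ is $kd$-decisive and }\kappa(\zeta(x))-\beta\in T_{\bar x}\}.
\]
Given $\Omega$, $a$ and $w$, each $\zeta(x)$ is uniform on $G$. Also, Lemma~\ref{lem:lift}(2) gives $\E\sum_{x\in\F_p}|T_{\bar x}|=\sum_{x\in\F_p}|T_x|$. Therefore
\[
\E|A_0|\ge(1-\eta)\,\E\sum_{x\in\Omega}\frac{|T_{\bar x}|}{q}\ge(1-\eta)(\delta-3\eta)p.
\]
Fix an outcome in which $|A_0|$ is at least this large.

\begin{claim}
The set $A=A_0\cup B$ contains no solution of $\cL$, even with repeated entries.
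\end{claim}

\begin{poc}
Suppose that $(x_1,\dots,x_k)$ is a solution. Let $I=\{i:x_i\in A_0\}$, and for $l\notin I$ write $x_l=\varphi(b_l)$ with $b_l\in B_0$. Put $f=-\sum_{l\notin I}c_lb_l\in F$. Then $\sum_{i\in I}c_ix_i=\varphi(f)$. Moreover, all but at most $kd$ coordinates of $\psi(f)$ equal $-\beta\sum_{l\notin I}c_l$.

\smallskip\noindent\textbf{Case 1}\quad $I=\varnothing$.

Since $D>kd$, some coordinate of $\psi(f)$ equals $-\sigma\beta=1$. So $f\ne0$. But $\varphi(f)=0$, which contradicts the injectivity of $\varphi$ on $F^*$.

\smallskip\noindent\textbf{Case 2}\quad $|I|=1$ or $|I|\ge3$.

For $i\in I$ we have $\bar x_i\in R'$. Also $\sum_{i\in I}c_i\bar x_i=\varphi\big(f-\sum_{i\in I}c_iw(x_i)\big)\in\varphi(F')$. This contradicts \eqref{eq:robust}.

\smallskip\noindent\textbf{Case 3}\quad $I=\{i,j\}$ with $i\neq j$.

Lemma~\ref{lem:lift}(3) gives
\[
c_i\bar x_i+c_j\bar x_j=0\qquad\text{and}\qquad c_i\zeta(x_i)+c_j\zeta(x_j)=\psi(f).
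\]
All but at most $kd$ coordinates of $\psi(f)$ equal $1+(c_i+c_j)\beta$. By Lemma~\ref{lem:plurality}(2),
\[
c_i\big(\kappa(\zeta(x_i))-\beta\big)+c_j\big(\kappa(\zeta(x_j))-\beta\big)=1.
\]
The two brackets lie in $T_{\bar x_i}$ and $T_{\bar x_j}$, which contradicts (T2).
\end{poc}

For every $C$ we have found an $\cL$-free set of density at least $(1-\eta)(\delta-3\eta)$ with $\chi(A)>C$. Letting $\eta\to0$ and $\delta\to\tau(\cL)$ gives $\delta_\chi(\cL)\ge\tau(\cL)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}

We use the half-integral rounding familiar from vertex packing~\cite{NT}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:odd}}]
Let $(T_x)$ be a $q$-template, and put $h(x)=|T_x|/q$. If $i\ne j$ and $c_ix+c_jy=0$, then $c_i\cdot T_x$ and $1-c_j\cdot T_y$ are disjoint. Hence $h(x)+h(y)\le1$.

Choose $\alpha\in(0,1/2)$ uniformly at random, and let
\[
X=\{x:\alpha\le h(x)\le1-\alpha\},\qquad Y=\{x:h(x)>1-\alpha\}.
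\]
The set $X\cup Y$ is admissible, and $h(x)+h(y)>1$ for all $x\in X\cup Y$ and $y\in Y$. So $(X,Y)$ is a permitted pair. The expected contribution of a point $x$ to $|X|/2+|Y|$ is
\[
\tfrac12\min\{2h(x),1\}+\tfrac12\max\{2h(x)-1,0\}=h(x).
\]
The upper bound now follows from Theorem~\ref{thm:main}.

Suppose that all the coefficients are odd, and let $(X,Y)$ be a permitted pair. Put $T_x=\{0\}$ on $X$, $T_x=\Z_2$ on $Y$, and $T_x=\varnothing$ elsewhere. This is a $2$-template of density $(|X|/2+|Y|)/p$, so equality holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}

We use the Cauchy--Davenport inequality: nonempty sets $U,V\subseteq\F_p$ with $U+V\ne\F_p$ satisfy $|U+V|\ge|U|+|V|-1$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:explicit}}]
Theorem~\ref{thm:odd} applies with equality. If $\ell\ge2$, then only the empty set is admissible, and the threshold is $0$. If $\ell=0$, then an admissible set $R$ has $0\notin rR$, so $|R|\le p/r+1$. This is attained asymptotically by $X=\varnothing$ and $Y=\{x:0<x<p/r\}$.

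Let $\ell=1$. Two coefficients sum to zero, so $Y=\varnothing$. The threshold is therefore half the largest asymptotic density of an admissible set. A nonempty set $R$ is admissible precisely when
\begin{equation}\label{eq:adm}
jR\cap R=\varnothing\quad(2\le j\le r)\qquad\text{and}\qquad 0\notin jR\quad(3\le j\le r).
\end{equation}

\smallskip\noindent\textbf{Case 1}\quad $r=2$.

Here $p\ge|R|+|2R|\ge3|R|-1$, and $\{x:p/3<x<2p/3\}$ is admissible. The threshold is $1/6$.

\smallskip\noindent\textbf{Case 2}\quad $r\ge3$.

The set $\{x:p/(2r)<x<p/r\}$ is admissible, because a sum of between $2$ and $r$ of its elements lies strictly between $p/r$ and $p$.

Conversely, let $R$ satisfy \eqref{eq:adm}. Then also $0\notin2R$, since otherwise $R\subseteq3R$. Put $U_j=R\cup2R\cup\dots\cup jR$. For $j<r$, the set $U_{j+1}$ is the disjoint union of $R$ and $U_j+R$. Hence $|U_{j+1}|\ge|U_j|+2|R|-1$, and so
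\[
|U_{r-1}|\ge(2r-3)|R|-(r-2).
\]
The set $U_{r-1}+R$ misses $R\cup\{0\}$, so $U_{r-1}$ is disjoint from both $R-R$ and $-R$. The last two sets are disjoint because $2R\cap R=\varnothing$. Therefore
\[
p\ge|U_{r-1}|+|R-R|+|R|\ge2r|R|-(r-1).
\]
The largest asymptotic density is thus $1/(2r)$, and the threshold is $1/(4r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vector}}

We use the known fact that, for every $n\ge1$, the largest density of a sum-free subset of $\F_q^n$ is $\lfloor(q+1)/3\rfloor/q$; see~\cite{GR}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:vector}}]
Let $A\subseteq\F_q^n$ be sum-free, and let $\gamma>0$ be small in terms of $q$ and $\varepsilon$. Let $\rho(t)q^{2n}$ be the number of solutions of $x+y-z=t$ in $A$. Let $U$ be the common kernel of the at most $4/\gamma^2$ characters at which the normalized Fourier coefficient of $A$ has modulus at least $\gamma/2$. The computation in Lemma~\ref{lem:periods} gives $\rho(t)\le\rho(0)+\gamma=\gamma$ for all $t\in U$.

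If $A\cap U=\varnothing$, then the cosets of $U$ form a proper coloring with boundedly many colors. Otherwise take $b\in A\cap U$, and note that $b\ne0$. Apply Theorem~\ref{thm:removal} once for each multiple of $b$. We get $A'\subseteq A$ with $|A\setminus A'|\le\varepsilon q^n/2$ such that $A'+\langle b\rangle$ is sum-free. No two elements of $A$ differ by $b$, so each coset of $\langle b\rangle$ contains at most $\lfloor q/2\rfloor$ of them. Hence $A$ has density at most $\theta_q+\varepsilon/2$. This proves the first assertion.

For the second, take a sum-free $R\subseteq\F_q$ of size $\lfloor(q+1)/3\rfloor$. Let $T=\{0,2,\dots,2\lfloor q/2\rfloor-2\}$, so that $1\notin T-T$. For $x\ne0$ choose $T_x\in\{T,-T\}$ with $T_{-x}=-T_x$. Given $C$, put $d=Cq$, take $D>3d$ large, and let
\[
A=\{(x,u):x\in R,\ u\in\F_q^D\text{ is $d$-decisive},\ \kappa(u)\in T_x\}\ \cup\ \big(\{0\}\times H(D,d,1)\big).
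\]
By Lemmas~\ref{lem:ball} and~\ref{lem:plurality}(1), we have $\chi(A)>C$, and $A$ has density at least $\theta_q-\varepsilon$.

Consider a solution of Schur's equation in $A$. Since $R$ is sum-free, exactly one or all three of its entries have first coordinate $0$. If all three do, then some other coordinate reads $1+1=1$, which is false. If exactly one does, then the solution has the form $(x,u)+(0,h)=(x,v)$ or $(x,u)+(-x,v)=(0,h)$. In both cases Lemma~\ref{lem:plurality}(2) gives $1\in T-T$, a contradiction. So $A$ is sum-free.
\end{proof}

\end{document}
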